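\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Te}{\mathcal{T}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DG}{\mathcal{DG}}
\newcommand{\el}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title{A short proof for the association schemes\\ on Delsarte-Goethals codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Ge and Hu showed that a refinement of the Lee weight partition of the
quaternary Delsarte-Goethals code is a $9$-class association scheme, and they
determined its dual scheme and both eigenmatrices. We give a short,
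self-contained proof of this theorem. One factorization in a group ring takes
the place of their evaluation of fourth moments of exponential sums. The
weights of the code are obtained along the way.
\end{abstract}

\section{Introduction}

Hammons, Kumar, Calderbank, Sloane and Sol\'e \cite{HKCSS} described the
Kerdock and Delsarte-Goethals ($\DG$) codes as linear codes over $\Z_4$, and
these codes have since supplied several families of association schemes.
Bonnecaze and Duursma \cite{BD} obtained schemes on the Kerdock code and on the
cosets of the Preparata code. Abdukhalikov, Bannai and Suda \cite{ABS} obtained
a dual pair of $3$-class schemes from the shortened Kerdock code.

For the $\DG$ code the Lee weight alone does not define a scheme. Feng, Ge and
Hu \cite[Theorem 3.3]{FGH} proved that a $9$-class scheme results if one also
records membership in the Kerdock subcode, and they found its dual explicitly.
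Their proof, the only earlier one we know of, starts from the known weight
distribution \cite{HKS}. It then computes the Fourier transforms of the powers
$S^0,\dots,S^4$ of an exponential sum $S$, over the code and over the subcode.
The fourth power is the hard case and occupies their Appendix C.

In this paper we work in the opposite direction and compute the character values
of the dual classes. Let $D$ consist of the columns of the generator matrix and
their negatives. This set is the image of a quadratic map, which leads to the
group ring identity
\[
D^3=D\,(3|D|-2+6\,\E_8),
\]
where $\E_8$ is one of the dual classes. From it we read off the weights of the
code and the character values of $\E_8$. Every other dual class is a polynomial
in $D$, $\E_8$ and two subgroups, so the theorem follows by comparing
dimensions. We assume only the basic arithmetic of Galois rings and the
orthogonality of characters. In particular, no weight distribution, minimum
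distance or machine computation is needed.

The ingredients have the following sources. Expressing the cube of a Fourier
transform by second differences is the idea behind the characterization of
plateaued functions by Carlet and Prouff \cite{CP}. Group ring versions are due
to Budaghyan and Pott \cite{BP} and to Meidl, Polujan and Pott
\cite[Theorem 4.13]{MPP}. Obtaining weights from the radical of a bilinear form
is classical; see \cite[Chapter 15]{MS} and, over $\Z_4$, \cite{Sch}. The count in
Lemma~\ref{lem:W} corresponds to the three-variable counts in
\cite[Appendix B]{FGH}, and the trace used in it is the usual one for cubic
equations in characteristic two \cite{BRS}. The theorem and the two partitions are
those of \cite{FGH}. Our contribution is the observation that the above
factorization suffices to prove it.

Section~\ref{sec:prel} fixes notation and recalls a criterion for duality.
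Section~\ref{sec:schemes} states the theorem and reduces it to a small character
table and a list of identities. These are established in
Section~\ref{sec:table}. Appendix A displays the eigenmatrices.

\section{Preliminaries}\label{sec:prel}

\subsection{Association schemes}

Let $A$ be a finite abelian group. In the group ring $\mathbb{C}A$ we write
$[g][h]=[g+h]$ and $1=[0]$. A subset is identified with the sum of its elements,
and characters are extended linearly. Call a partition $\R_0,\dots,\R_k$ of $A$
\emph{symmetric} if $\R_0=\{0\}$ and every part is nonempty and closed under
negation. The relations $g-h\in\R_i$ then form a \emph{$k$-class translation
association scheme} if the span of the $\R_i$ is a subring of $\mathbb{C}A$. For
eigenmatrices and dual schemes see \cite[Chapter 2]{BCN}. The following criterion
is standard.

\begin{lemma}\label{lem:dual}
Let $(g,h)\mapsto\chi_g(h)$ be a perfect pairing of finite abelian groups $A$ and
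$A'$, and let $\{\R_i\}_{i=0}^k$ and $\{\E_j\}_{j=0}^k$ be symmetric partitions of
$A$ and $A'$. Suppose that $\chi_g(\E_j)=Q_{ij}$ for all $g\in\R_i$ and all $i,j$.
Then the partitions define mutually dual schemes. Their first and second
eigenmatrices are $(P,Q)$ and $(Q,P)$ respectively, where
\begin{equation}\label{eq:PQ}
P_{ji}=|\R_i|\,Q_{ij}/Q_{0j}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform maps the functions constant on each $\E_j$ injectively into
the functions constant on each $\R_i$. Both spaces have dimension $k+1$, so this
map is onto. Both spaces are closed under pointwise multiplication, which the
transform exchanges with convolution up to a scalar. Hence both are closed under
convolution and define schemes. By Fourier inversion, the eigenvalue
$\sum_{g\in\R_i}\chi_g(h)$ is a constant $P_{ji}$ for $h\in\E_j$, and $PQ=|A|I$.
Summing $\chi_g(h)$ over $\R_i\times\E_j$ in two ways gives \eqref{eq:PQ}, since
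$|\E_j|=Q_{0j}$.
\end{proof}

\subsection{Quaternary codes}

Throughout, $m\ge3$ is odd, and
\[
q=2^m,\quad n=2q,\quad s=\sqrt{n},\quad t=q-1,\quad
\theta=\frac{q+1}{3},\quad \tau=\frac{2q-1}{3}.
\]
Thus $s\ge4$ is an integer and $\theta+\tau=q$.

Let $R=GR(4,m)$ be the Galois ring, with reduction $\mu:R\to\Fq$, Teichm\"uller set
$\Te$ and trace $\T:R\to\Z_4$. Let $\tr:\Fq\to\F_2$ be the field trace. Elements of
$\Te$ are written $X,Y,\dots$ and their reductions $x,y,\dots$. We have
$\T(2X)=2\,\tr(x)$. Squaring permutes $\Te$, and every square in $R$ lies in $\Te$.
Hence the element of $\Te$ reducing to $x+y$ is
\begin{equation}\label{eq:teich}
(\sqrt X+\sqrt Y)^2=X+Y+2\sqrt{XY}.
\end{equation}

Put $G=\Z_4\times R\times\Fq$. For $g=(u,a,b)$ and $h=(u',a',b')$ the formula
\[
\chi_g(h)=\mathrm{i}^{\,uu'+\T(aa')}(-1)^{\tr(bb')}
\]
defines a symmetric perfect pairing on $G$. The $\DG$ code consists of the words
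\[
\mathbf{c}(g)=\bigl(u+\T(aX)+2\,\tr(bx^3)\bigr)_{X\in\Te},\qquad g\in G,
\]
and the words with $b=0$ form the Kerdock code. Set
\[
D=\{\pm(1,X,x^3)\mid X\in\Te\},\qquad S(g)=\chi_g(D).
\]
Then $|D|=n$, the sum $S(g)$ is an integer, and $\mathbf{c}(g)$ has Lee weight
$q-S(g)/2$.

We use three subgroups of $G$, shown here with their annihilators:
\begin{align*}
H&=0\times0\times\Fq, & K&=H^\perp=\Z_4\times R\times0,\\
L&=0\times2R\times\Fq, & M&=L^\perp=\Z_4\times2R\times0,\\
G_0&=2\Z_4\times R\times\Fq, & G_0^\perp&=\{0,\omega\},\quad\omega=(2,0,0).
\end{align*}
Note that $|M|=2n$ and $S(g+\omega)=-S(g)$. In $G/L\cong\Z_4\times\Fq$ the set $D$
maps bijectively onto $\{\pm1\}\times\Fq$. So each element outside $G_0$ is uniquely
of the form $d+h$ with $d\in D$ and $h\in L$; that is,
\begin{equation}\label{eq:DL}
DL=G-G_0 .
\end{equation}

\section{The schemes on the $\DG$ code}\label{sec:schemes}

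For $0\le i\le9$, let $\R_i$ be the set of $g=(u,a,b)\in G$ satisfying the
conditions in its column:
\[
\begin{array}{c|cccccccccc}
 &\R_0&\R_1&\R_2&\R_3&\R_4&\R_5&\R_6&\R_7&\R_8&\R_9\\ \hline
S(g)&n&2s&s&s&0&0&-s&-s&-2s&-n\\
b&\text{any}&\text{any}&0&\ne0&0&\ne0&\ne0&0&\text{any}&\text{any}
\end{array}
\]
With $d_1,\dots,d_4$ ranging over $D$, the dual classes are
\begin{align*}
\E_0&=\{0\},\qquad \E_1=H\setminus\{0\},\qquad \E_2=D,\qquad
\E_3=\{d_1+h\mid h\in\E_1\},\\
\E_4&=\{d_1+d_2\mid d_1\ne-d_2\},\\
\E_5&=G_0\setminus(L\cup\E_4),\\
\E_6&=\{d_1+d_2+d_3\mid\text{no two terms are opposite, and not all are equal}\},\\
\E_7&=G\setminus(G_0\cup\E_2\cup\E_3\cup\E_6),\\
\E_8&=\{d_1+d_2+d_3+d_4\}\cap(L\setminus H),\\
\E_9&=L\setminus(H\cup\E_8).
\end{align*}

\noindent\textbf{Remark.} Writing out the signs of the $d_i$ gives the coordinate
lists of \cite[Section 3]{FGH}. For example, the six families listed there for
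$\E_6$ are
\[
\pm(3,2X+Y,y^3),\quad \pm(3,X+Y+Z,x^3+y^3+z^3),\quad \pm(1,X+Y-Z,x^3+y^3+z^3),
\]
with $X,Y,Z$ distinct. The inequalities on the third coordinate in their list for
$\E_7$ must be imposed for all representations of the second coordinate at once,
as otherwise that set would meet $\E_6$. So read, it is the set $\E_7$ above.

\begin{theorem}[Feng, Ge and Hu]\label{main}
The sets $\R_0,\dots,\R_9$ partition $G$ and define a $9$-class association scheme,
whose first and second eigenmatrices are the matrices $P$ and $Q$ of Appendix A.
The sets $\E_0,\dots,\E_9$ partition $G$ and define the dual scheme, whose first and
second eigenmatrices are $Q$ and $P$.
\end{theorem}

\begin{proof}
We show in Section~\ref{ssec:row} that the $\R_i$ partition $G$, that
\begin{equation}\label{eq:sizes}
\begin{gathered}
\R_0=\{0\},\quad \R_9=\{\omega\},\quad |\R_1|=|\R_8|=nt\tau/4,\quad |\R_2|=|\R_7|=nt,\\
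|\R_3|=|\R_6|=nt\theta,\quad |\R_4|=6\tau,\quad |\R_5|=3qt\tau,
\end{gathered}
\end{equation}
and that $\chi_g$, for $g\in\R_i$, takes the values in the following table
$\mathfrak{T}$:
\[
\begin{array}{c|cccccccccc}
 &\R_0&\R_1&\R_2&\R_3&\R_4&\R_5&\R_6&\R_7&\R_8&\R_9\\ \hline
D&n&2s&s&s&0&0&-s&-s&-2s&-n\\
H&q&0&q&0&q&0&0&q&0&q\\
L&q^2&0&0&0&q^2&0&0&0&0&q^2\\
\E_8&t\tau&\theta&-\tau&-\tau&t\tau&\theta&-\tau&-\tau&\theta&t\tau
\end{array}
\]
We show in Section~\ref{ssec:rest} that the $\E_j$ partition $G$ and that, in the
group ring,
\begin{equation}\label{eq:classes}
\begin{gathered}
\E_0=1,\qquad \E_1=H-1,\qquad \E_9=L-H-\E_8,\\
\E_2=D,\qquad \E_3=D\E_1,\qquad \E_6=D\E_8,\qquad \E_7=D\E_9,\\
\E_4=(D^2-n)/2,\qquad \E_5=\E_1\E_4 .
\end{gathered}
\end{equation}
Hence $\chi_g(\E_j)$ depends only on the class of $g$, and substituting
$\mathfrak{T}$ into \eqref{eq:classes} gives the matrix $Q$. Its top row is positive,
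so no $\E_j$ is empty. Since $D=-D$, both partitions are symmetric.
Lemma~\ref{lem:dual} now applies, and \eqref{eq:PQ} and \eqref{eq:sizes} give $P$.
\end{proof}

The other three schemes of \cite{FGH} follow at once.

\begin{corollary}
Merging $\R_2$ with $\R_3$ and $\R_6$ with $\R_7$ gives a $7$-class scheme on $G$.
The images of $\R_0,\dots,\R_5$ give a $5$-class scheme on $G/\langle\omega\rangle$,
and merging the images of $\R_2$ and $\R_3$ gives a $4$-class scheme.
\end{corollary}

\begin{proof}
Merge $\E_1$ with $\E_9$ and $\E_3$ with $\E_7$, adding the corresponding columns of
$Q$. Since $t-\theta=\tau-1$, rows $\R_2,\R_3$ become equal, and so do rows
$\R_6,\R_7$. Thus Lemma~\ref{lem:dual} applies. For the other two schemes, pair
$G/\langle\omega\rangle$ with $G_0$, and use the classes
$\E_0,\E_1,\E_4,\E_5,\E_8,\E_9$ before and after merging $\E_1$ with $\E_9$.
\end{proof}

\section{Computation of the character table $\mathfrak{T}$}\label{sec:table}

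\subsection{A factorization of $D^3$}

For $c,r\in\Fq$ write $\el{c}{r}=(0,2\sqrt C,r)$, where $C\in\Te$ reduces to $c$, and
write $[c,r]$ for the corresponding element of the group ring. This identifies $L$
with the additive group $\Fq^2$, and $H$ with the subgroup $c=0$.

Let $V=\F_2\times\Fq$, and define a bijection $\phi:V\to D$ by
\[
\phi(\varepsilon,x)=(-1)^\varepsilon(1,X,x^3)=(1,X,x^3)+\varepsilon\,(2,2X,0).
\]
For $p=(\varepsilon,x)$ and $p'=(\delta,y)$, formula \eqref{eq:teich} gives
\begin{equation}\label{eq:B}
\begin{split}
B(p,p')&:=\phi(p+p')-\phi(p)-\phi(p')+\phi(0)\\
&\phantom{:}=\el{xy+\varepsilon y^2+\delta x^2}{x^2y+xy^2}.
\end{split}
\end{equation}
In particular $B:V\times V\to L$ is additive in each variable. Put
\[
W=\sum_{p,p'\in V}[B(p,p')].
\]

\begin{lemma}\label{lem:cube}
$D^3=DW$.
\end{lemma}

\begin{proof}
Expand $B(w+p,p')-B(w,p')=B(p,p')$ and use $2L=0$ to get
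\[
\phi(w+p)+\phi(w+p')-\phi(w+p+p')=\phi(w)+B(p,p').
\]
As $(w,p,p')$ runs through $V^3$, so does $(w+p,\,w+p',\,w+p+p')$. Since $D=-D$,
summing in the group ring gives the claim.
\end{proof}

\begin{lemma}\label{lem:W}
$W=3n-2+6\,\E_8$.
\end{lemma}

\begin{proof}
Put $z=x+y$ in \eqref{eq:B}. The four choices of $(\varepsilon,\delta)$ give
\[
W=\sum_{x+y+z=0}\bigl([xy,xyz]+[yz,xyz]+[zx,xyz]+[xy+yz+zx,xyz]\bigr),
\]
and the summand is symmetric in $x,y,z$. The triple $(0,0,0)$ contributes $4$. For
each $x\ne0$, the three orderings of $(x,x,0)$ together contribute $6+6[x^2,0]$.
Every other triple has distinct nonzero entries and so has six orderings. As
$4+6(q-1)=3n-2$, we obtain $W=3n-2+6E$, where $E$ is the sum of the $q-1$ distinct
terms $[x^2,0]$ and of four terms $[c,r]$, with $r=xyz\neq0$, for each unordered
triple of the last kind.

We claim that these terms $[c,r]$ are distinct and have $c\ne0$. Let
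$e=xy/z^2=(x/z)+(x/z)^2$, so that $\tr(e)=0$ and $r=z^3e$.
\begin{itemize}
\item Suppose $c$ is a product of two entries, say $c=xy\ne0$. Then $c^3/r^2=e$ has
trace $0$. We recover $z=r/c$, and then $x,y$ as the roots of $\lambda^2+z\lambda+c$.
\item Suppose $c=xy+yz+zx=z^2(1+e)$. Then $c^3/r^2=e+1+e^{-1}+e^{-2}$ has trace
$\tr(1)=1$, and in particular $c\ne0$. We recover $x,y,z$ as the roots of
$\lambda^3+c\lambda+r$.
\end{itemize}
The trace separates the two cases, and in each case $(c,r)$ determines the term.
This proves the claim, so $E$ is a subset of $L\setminus H$.

Each value of $B$ is a sum of four elements of $D$, so $E\subseteq\E_8$. Conversely,
let $h\in\E_8$. Then $d+h$ is a sum of three elements of $D$ for some $d\in D$. By
Lemma~\ref{lem:cube}, $d+h=d'+B(p,p')$ for some $d'\in D$ and $p,p'\in V$. The
uniqueness in \eqref{eq:DL} gives $h=B(p,p')$, and so $h\in E$.
\end{proof}

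\subsection{The rows of $\mathfrak{T}$}\label{ssec:row}

For $g\in G$, let $\rho=\rho(g)$ be the order of the radical
\[
\{p\in V\mid \chi_g(B(p,p'))=1\text{ for all }p'\in V\}.
\]
This is a subgroup of $V$, and it depends only on the coset $g+M$ because $B$ takes
values in $L$. Summing first over $p'$ gives $\chi_g(W)=n\rho$. Thus
Lemmas~\ref{lem:cube} and~\ref{lem:W} yield
\begin{equation}\label{eq:rho}
S(g)^3=n\rho\,S(g),\qquad \chi_g(\E_8)=(n\rho-3n+2)/6 .
\end{equation}

\begin{lemma}\label{lem:rho}
On the $2n$ points of $g+M$, the function $S$ takes each of the values
$\pm s\sqrt\rho$ exactly $n/\rho$ times and is otherwise zero. Moreover $\rho=n$ if
$g\in M$, $\rho=1$ if $g\in K\setminus M$, and $\rho\in\{1,4\}$ if $g\notin K$.
\end{lemma}

\begin{proof}
We have $S(g+h)=\sum_{d\in D}\chi_g(d)\chi_d(h)$. The elements of $D$ are distinct
modulo $L=M^\perp$, so the $\chi_d$ restrict to distinct characters of $M$. By
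orthogonality, $\sum_{h\in M}S(g+h)^2=2n^2$. Each nonzero summand equals $n\rho$ by
\eqref{eq:rho}, so there are $2n/\rho$ of them. Translation by $\omega\in M$ changes
the sign of $S$, and the first assertion follows. Since $S$ and $s$ are integers and
$\rho$ is a power of $2$, it also follows that $\rho$ is a power of $4$.

Clearly $\rho=n$ on $M$. Let $g=(u,a,b)\notin M$ and $\alpha=\mu(a)^2$, so that
$(\alpha,b)\ne(0,0)$ and $\chi_g(\el{c}{r})=(-1)^{\tr(\alpha c+br)}$. If
$(\varepsilon,x)$ lies in the radical, then taking $p'=(0,y)$ in \eqref{eq:B} gives
\[
0=\tr(\alpha xy+\varepsilon\alpha y^2+bx^2y+bxy^2)
=\tr\bigl((b^2x^4+\alpha^2x^2+bx+\varepsilon\alpha)\,y^2\bigr)
\]
for all $y\in\Fq$. Hence $b^2x^4+\alpha^2x^2+bx=\varepsilon\alpha$. For each
$\varepsilon$ this has at most four solutions $x$, and only one if $b=0$. So
$\rho\le8$, and $\rho\le2$ if $b=0$. As $\rho$ is a power of $4$, the lemma follows.
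\end{proof}

When $\rho=1$, the lemma shows that $S$ has no zero on the coset. Hence the $\R_i$
partition $G$, and the $q^2$ cosets of $M$ are of four kinds:
\[
\begin{array}{l|c|c|c|c}
\text{coset}&\rho&\text{union of these cosets}&\chi_g(\E_8)&\text{number of cosets}\\ \hline
M&n&\R_0\cup\R_4\cup\R_9&t\tau&1\\
\text{in }K\setminus M&1&\R_2\cup\R_7&-\tau&t\\
\text{outside }K&1&\R_3\cup\R_6&-\tau&qt-N\\
\text{outside }K&4&\R_1\cup\R_5\cup\R_8&\theta&N
\end{array}
\]
Here $\chi_g(\E_8)$ comes from \eqref{eq:rho}, and gives the last row of
$\mathfrak{T}$. The first row holds by definition. The middle two hold because
$H^\perp=K$ and $L^\perp=M$.

It remains to find $N$. The cosets of $M$ correspond to the characters of $L$, and
$0\notin\E_8$, so the values $\chi_g(\E_8)$ add up to zero over the cosets:
\[
t\tau-(t+qt-N)\tau+N\theta=0.
\]
Thus $N=t\tau$ and $qt-N=t\theta$. Multiplying the numbers of cosets by the
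frequencies in Lemma~\ref{lem:rho} gives \eqref{eq:sizes}.

\subsection{The remaining dual classes}\label{ssec:rest}

We prove the three lines of \eqref{eq:classes} in turn. The classes in them will be
seen to partition $L$, $G\setminus G_0$ and $G_0\setminus L$ respectively.

By definition $\E_0,\E_1,\E_8,\E_9$ partition $L$, which gives the first line.

By \eqref{eq:DL}, the products $D,D\E_1,D\E_8,D\E_9$ are therefore subsets
partitioning $G\setminus G_0$. The first two are $\E_2$ and $\E_3$.
Lemmas~\ref{lem:cube} and~\ref{lem:W} give
\[
D^3=(3n-2)D+6\,D\E_8 .
\]
So exactly $n(3n-2)$ ordered triples from $D$ have their sum in $D$, and the sums of
the other triples make up $D\E_8$. The definition of $\E_6$ excludes the $3n^2-3n$
triples containing an opposite pair and the $n$ constant triples. These $n(3n-2)$
triples all have their sum in $D$, since $3d=-d$. Hence $\E_6=D\E_8$, and taking
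complements gives $\E_7=D\E_9$.

For the last line, the pairs $(d,-d)$ contribute $n$ to $D^2$. The other pairs fall
into couples with equal sums: match $(d,d')$ with $(d',d)$ if $d\ne d'$, and $(d,d)$
with $(-d,-d)$. Thus $U=(D^2-n)/2$ has nonnegative integer coefficients, and its
support is $\E_4$. Moreover
\[
HU=G_0-L,
\]
because by $\mathfrak{T}$ both sides have character value $2q^3-q^2$ on
$\R_0\cup\R_9$, value $-q^2$ on $\R_4$, and value $0$ elsewhere. The right side has
coefficients $0$ and $1$, so $U$ does too. Therefore $U=\E_4\subseteq G_0\setminus L$,
and $\E_5=H\E_4-\E_4=\E_1\E_4$. This completes the proof of Theorem~\ref{main}.

\section{Conclusion}

We have derived the $9$-class scheme on the $\DG$ code, its dual and its
eigenmatrices from one factorization of $D^3$. The argument also bears on the
question in \cite[Section 5]{FGH} of what the dual scheme says about the code. The
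group $G$ is the group of syndromes of the Goethals code $\DG^\perp$, and the minimum
Lee weight of a coset is the least number of elements of $D$ adding up to its
syndrome. So $\E_0,\E_2,\E_4,\E_6$ correspond to the cosets of minimum weight
$0,1,2,3$, while $\E_8$ is the set of nonzero values of the bilinear map $B$.

\section*{Appendix A}

Rows of $Q$ and columns of $P$ are indexed by $\R_0,\dots,\R_9$. Columns of $Q$ and
rows of $P$ are indexed by $\E_0,\dots,\E_9$. The substitutions $n=s^2$, $q=s^2/2$,
$t=(s^2-2)/2$, $\theta=(s^2+2)/6$ and $\tau=(s^2-1)/3$ turn these into the matrices
printed for the $9$-class scheme in \cite[Appendix A]{FGH}.

{\small
\[
P=\left(\begin{array}{cccccccccc}
1&nt\tau/4&nt&nt\theta&6\tau&3qt\tau&nt\theta&nt&nt\tau/4&1\\
1&-n\tau/4&nt&-n\theta&6\tau&-3q\tau&-n\theta&nt&-n\tau/4&1\\
1&st\tau/2&st&st\theta&0&0&-st\theta&-st&-st\tau/2&-1\\
1&-s\tau/2&st&-s\theta&0&0&s\theta&-st&s\tau/2&-1\\
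1&nt/4&0&0&-2&-qt&0&0&nt/4&1\\
1&-n/4&0&0&-2&q&0&0&-n/4&1\\
1&s\theta/2&-s&-s\theta&0&0&s\theta&s&-s\theta/2&-1\\
1&-s\tau/2&-s&s\tau&0&0&-s\tau&s&s\tau/2&-1\\
1&n\theta/4&-n&-n\theta&6\tau&3q\theta&-n\theta&-n&n\theta/4&1\\
1&-n\tau/4&-n&n\tau&6\tau&-3q\tau&n\tau&-n&-n\tau/4&1
\end{array}\right),
\]
\[
Q=\left(\begin{array}{cccccccccc}
1&t&n&nt&3q\tau&3qt\tau&nt\tau&nt\theta&t\tau&t\theta\\
1&-1&2s&-2s&3q&-3q&2s\theta&-2s\theta&\theta&-\theta\\
1&t&s&st&0&0&-s\tau&-s\theta&-\tau&-\theta\\
1&-1&s&-s&0&0&-s\tau&s\tau&-\tau&\tau\\
1&t&0&0&-q&-qt&0&0&t\tau&t\theta\\
1&-1&0&0&-q&q&0&0&\theta&-\theta\\
1&-1&-s&s&0&0&s\tau&-s\tau&-\tau&\tau\\
1&t&-s&-st&0&0&s\tau&s\theta&-\tau&-\theta\\
1&-1&-2s&2s&3q&-3q&-2s\theta&2s\theta&\theta&-\theta\\
1&t&-n&-nt&3q\tau&3qt\tau&-nt\tau&-nt\theta&t\tau&t\theta
\end{array}\right).
\]
}

\end{document}
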